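\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[A short proof of path-by-path uniqueness on the plane]
{A short proof of path-by-path uniqueness for multidimensional SDEs on the plane with nondecreasing drift}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bogso, Dieye and Menoukeu Pamen: a multidimensional stochastic differential equation on the plane, with a componentwise nondecreasing Borel drift of linear growth, has exactly one solution for almost every path of the driving Brownian sheet. A solution exists for every continuous driving path. A comparison argument shows that uniqueness fails at most countably often on each line of paths with direction $(st)^{2/3}(1,\ldots,1)$. Since the coordinate of the sheet in this direction is Gaussian and independent of the rest of the sheet, the theorem follows. As a by-product, the solution is strong.
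\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian sheet on $D=[0,1]^2$ and let $b:D\times\R^d\to\R^d$ be a Borel function. This note is about the system
\begin{equation}\label{eq:sde}
X_{s,t}-X_{s,0}-X_{0,t}+X_{0,0}=\int_0^t\int_0^s b(\xi,\zeta,X_{\xi,\zeta})\,\dd\xi\,\dd\zeta+W_{s,t},\qquad (s,t)\in D,
\end{equation}
with $X$ prescribed on the axes $\partial D=\{(s,t)\in D:st=0\}$. It is the integral form of the hyperbolic equation $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$, which is a stochastic wave equation written in characteristic coordinates.

For Lipschitz coefficients, strong existence and uniqueness go back to Cairoli \cite{Ca72} and Yeh \cite{Ye81}. Nualart and Tindel \cite{NT97} treated bounded nondecreasing drifts in dimension one, and versions for fractional sheets are given in \cite{ENO03,BOS26}. These results concern adapted solutions. The following notion, due to Davie \cite{Da07} in the one-parameter case, allows all solutions to compete. It is in general strictly stronger than pathwise uniqueness \cite{SW20}.

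\begin{defi}
Path-by-path uniqueness holds for \eqref{eq:sde} with boundary value $x\in C(\partial D;\R^d)$ if, for every $\omega$ outside a null set, at most one continuous function equal to $x$ on $\partial D$ satisfies \eqref{eq:sde} with $W=W(\omega)$.
\end{defi}

Bogso, Dieye and Menoukeu Pamen \cite[Theorem 3.2]{BDM22} proved existence and path-by-path uniqueness when $b$ is componentwise nondecreasing and of linear growth. Their proof adapts Davie's scheme. It combines the Girsanov theorem, exponential estimates drawn from a local time-space calculus for the sheet, two chaining arguments, a Gronwall lemma on dyadic squares and a truncation of the drift. In \cite{BM22} the same scheme is applied to differences of monotone drifts, which we do not consider.

We prove the theorem of \cite{BDM22}, under the same hypotheses, without any of these tools. The idea is to move the driving path along the line
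\[
w+\lambda\,(st)^{2/3}(1,\ldots,1),\qquad \lambda\in\R .
\]
Near the axes $(st)^{2/3}$ dominates any contribution of the drift, and away from them monotonicity preserves order. So every solution for a larger $\lambda$ lies above every solution for a smaller one. A given rational level, at a given point and in a given coordinate, can then separate two solutions for at most one $\lambda$. Hence uniqueness fails for at most countably many $\lambda$. On the other hand $(st)^{2/3}$ is a Cameron--Martin direction, so for the Brownian sheet $\lambda$ is an independent Gaussian variable, which avoids any countable set.

Several ingredients have precedents. Existence is obtained by the Knaster--Tarski argument \cite{Ta55}, and the comparison is a variant of the classical first-contact argument for integral inequalities \cite{Wa70}. Proving that a set is negligible because it meets ordered lines in countable sets is a known device in monotone dynamics; see Enciso, Hirsch and Smith \cite{EHS08}. Alabert and Le\'on \cite{AL17} used extremal solutions and the Girsanov theorem to prove path-by-path uniqueness for certain scalar one-parameter equations. The closest work in method is that of S\"onmez and Mishura \cite{SM26} on the one-parameter equation with sign drift and fractional noise. They also isolate Gaussian coordinates along nonnegative directions and use monotonicity in the driving path. They derive from this small-ball and tail estimates, which drive an infinite iteration. Here one well-chosen direction is used once, and no probability has to be estimated.

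Section \ref{sec:def} fixes the notation. In Section \ref{sec:main} we state the theorem and deduce it from three lemmas. Section \ref{sec:prel} contains the comparison principle, and the lemmas are proved in Section \ref{sec:aux}.

\section{Basic definitions and concepts}\label{sec:def}

On $\R^d$ we use the maximum norm $|\cdot|$, and we put $\one=(1,\ldots,1)$. We write $y\preceq y'$ if $y_i\le y_i'$ for all $i$, and $y\prec y'$ if $y_i<y_i'$ for all $i$. Functions are compared pointwise. For $z=(s,t)\in D$ let $R_z=[0,s]\times[0,t]$. Let $\V=C(D;\R^d)$, with the supremum norm $\|\cdot\|$. Its Borel $\sigma$-algebra is generated by the evaluation maps.

\begin{defi}
For $w\in\V$, the set $S(w)$ of \emph{solutions with input $w$} consists of all $X\in\V$ such that
\[
X_z=w_z+\int_{R_z}b(u,X_u)\,\dd u\qquad\text{for all }z\in D.
\]
\end{defi}

Given $x\in C(\partial D;\R^d)$, put $\bar x_{s,t}=x_{s,0}+x_{0,t}-x_{0,0}$. The continuous solutions of \eqref{eq:sde} with boundary value $x$ are exactly the elements of $S(\bar x+W)$.

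The Brownian sheet $W=(W^1,\ldots,W^d)$ is the continuous centred Gaussian field with $\E[W^i_zW^j_{z'}]=\delta_{ij}\,\mathrm{Leb}(R_z\cap R_{z'})$. We need only one fact about it. For deterministic $g\in L^2(D)$, the Wiener integrals $I_i(g)=\int_Dg\,\dd W^i$ are centred, jointly Gaussian with $W$, and satisfy
\begin{equation}\label{eq:wiener}
\E[I_i(g)I_j(g)]=\delta_{ij}\|g\|_{L^2}^2,\qquad \E[I_i(g)W^j_z]=\delta_{ij}\int_{R_z}g(u)\,\dd u .
\end{equation}

\begin{defi}
Let $h(s,t)=(st)^{2/3}$. A set $F\subset\V$ is \emph{thin} if, for every $f\in\V$, there is at most one $\lambda\in\R$ with $f+\lambda h\one\in F$.
\end{defi}

\section{Main results}\label{sec:main}

The following assumptions are those of \cite{BDM22}. They are in force from now on.

\begin{hyp}\label{hyp}
The function $b:D\times\R^d\to\R^d$ is Borel, and:
\begin{enumerate}
\item there is $M>0$ such that $|b(z,y)|\le M(1+|y|)$ for all $z$ and $y$;
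\item $b(z,y)\preceq b(z,y')$ for all $z$, whenever $y\preceq y'$.
\end{enumerate}
\end{hyp}

\begin{theorem}\label{thm}
Let $x\in C(\partial D;\R^d)$. For almost every path of $W$, equation \eqref{eq:sde} has exactly one continuous solution $X:D\to\R^d$ equal to $x$ on $\partial D$.
\end{theorem}

As in \cite{BDM22}, the boundary value is fixed in advance and the null set may depend on it.

\begin{corollary}\label{cor}
The solution in Theorem \ref{thm} is almost surely equal to $\Phi(x,W)$ for a Borel map $\Phi$, and it is adapted to the completed filtration of $W$. Thus \eqref{eq:sde} has a unique strong solution.
\end{corollary}

The theorem rests on three lemmas. The first two are deterministic, and the third does not involve the drift.

\begin{lemma}\label{lem:exist}
The set $S(w)$ is nonempty for every $w\in\V$.
\end{lemma}

\begin{lemma}\label{lem:cover}
There is a countable union $N$ of closed thin subsets of $\V$ such that $S(w)$ has at most one element for every $w\notin N$.
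\end{lemma}

\begin{lemma}\label{lem:null}
If $F\subset\V$ is closed and thin, then $\Pb(f+W\in F)=0$ for every $f\in\V$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{lem:null}, almost surely $\bar x+W\notin N$. On this event $S(\bar x+W)$ has exactly one element, by Lemmas \ref{lem:exist} and \ref{lem:cover}.
\end{proof}

\begin{remark}\label{rem:scale}
The square $D$ may be replaced by any rectangle $[0,\sigma]\times[0,\tau]$ with $\sigma,\tau>0$. Indeed, $(\sigma\tau)^{-1/2}X_{\sigma s,\tau t}$ solves \eqref{eq:sde} on $D$, with another Brownian sheet and the drift $\sqrt{\sigma\tau}\,b(\sigma s,\tau t,\sqrt{\sigma\tau}\,y)$. If $b$ and $x$ are given on the whole quadrant and its axes, a countable union of null sets gives the theorem on $\R_+^2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The map $\Psi:\V\to\V$ given by $\Psi(X)_z=X_z-\int_{R_z}b(u,X_u)\,\dd u$ is Borel, by Fubini's theorem. By Lemmas \ref{lem:exist} and \ref{lem:cover}, it maps the Borel set $\Psi^{-1}(\V\setminus N)$ bijectively onto $\V\setminus N$. A Borel bijection between Borel subsets of Polish spaces has a Borel inverse \cite[Corollary 15.2]{Ke95}. So we may take $\Phi(x,w)=\Psi^{-1}(\bar x+w)$ if $\bar x+w\notin N$, and $\Phi(x,w)=0$ otherwise.

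By Remark \ref{rem:scale}, the same argument applies on $R_z$ for each $z\notin\partial D$. The restriction of $X$ to $R_z$ solves the equation there, so $X_z$ is almost surely a Borel function of $W|_{R_z}$. For $z\in\partial D$ we have $X_z=x_z$.
\end{proof}

\section{Preliminary results}\label{sec:prel}

For $0<\eta<1$ let $D_\eta=[\eta,1]^2$. The following comparison principle requires no continuity of $b$.

\begin{prop}\label{prop}
Let $X\in S(v)$ and $Y\in S(w)$, and suppose that $|b(u,X_u)|\le K$ and $|b(u,Y_u)|\le K$ for all $u\in D$. If
\begin{equation}\label{eq:gap}
w-v\succ 4K\eta^{1/3}h\one\quad\text{on }D_\eta,
\end{equation}
then $X\prec Y$ on $D_\eta$.
\end{prop}

\begin{proof}
Suppose not. The points $z\in D_\eta$ at which $Y^i_z\le X^i_z$ for some $i$ then form a nonempty compact set. Choose such a point $z=(s,t)$ with $s+t$ minimal, and a corresponding $i$. At every other point $u$ of $R_z\cap D_\eta$ we have $X_u\prec Y_u$, and hence $b_i(u,Y_u)\ge b_i(u,X_u)$. Since $\eta\le s,t\le1$, the set $R_z\setminus D_\eta$ has area at most
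\[
\eta s+\eta t\le 2\eta^{1/3}(st)^{2/3}=2\eta^{1/3}h(z).
\]
On this set $b_i(u,Y_u)-b_i(u,X_u)\ge-2K$. Subtracting the two equations gives
\[
Y^i_z-X^i_z\ge w^i_z-v^i_z-4K\eta^{1/3}h(z)>0,
\]
a contradiction.
\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\subsection{Existence for every input}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
For $X\in\V$ put $(\Gamma X)_z=w_z+\int_{R_z}b(u,X_u)\,\dd u$. The map $\Gamma:\V\to\V$ preserves $\preceq$. Let
\[
\rho(s,t)=2(\|w\|+M)\,e^{\sqrt{2M}(s+t)},
\]
so that $M\int_{R_z}\rho\le\rho(z)/2$. If $|X|\le\rho$, then $|\Gamma X|\le\|w\|+M+\rho/2\le\rho$, and $\Gamma X-w$ is Lipschitz in each variable with constant $M(1+\rho(1,1))$.

The set $\mathcal A=\{X\in\V:|X|\le\rho,\ X\preceq\Gamma X\}$ contains $-\rho\one$. Let $U=\sup_{X\in\mathcal A}\Gamma X$, taken pointwise and componentwise. Then $|U|\le\rho$, and $U\in\V$ by the uniform Lipschitz bound. For $X\in\mathcal A$ we have $X\preceq\Gamma X\preceq U$, hence $\Gamma X\preceq\Gamma U$. Taking the supremum gives $U\preceq\Gamma U$. So $U\in\mathcal A$, and the definition of $U$ gives $\Gamma U\preceq U$. Therefore $U=\Gamma U$.
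\end{proof}

\subsection{The inputs with several solutions}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
Fix $n\in\N$, $i\in\{1,\ldots,d\}$, $q\in\Q$ and a rational point $z\in(0,1]^2$. Let $A$ be the set of inputs that have two solutions $X,Y$ with
\[
\|X\|\le n,\qquad\|Y\|\le n,\qquad Y^i_z<q<X^i_z .
\]
Solutions are continuous, so every input with two distinct solutions lies in one of these countably many sets. It suffices to show that the closure $\overline A$ is thin.

Suppose that $f$ and $f+\lambda h\one$ both belong to $\overline A$, with $\lambda>0$. Put $K=M(1+n)$, and choose $\eta$ so small that $z\in D_\eta$ and $4K\eta^{1/3}<\lambda$. Since $h$ has a positive minimum on $D_\eta$, condition \eqref{eq:gap} holds for $v\in A$ close enough to $f$ and $w\in A$ close enough to $f+\lambda h\one$. By the definition of $A$, there are $X\in S(v)$ and $Y\in S(w)$, both bounded by $n$, with $X^i_z>q$ and $Y^i_z<q$. This contradicts Proposition \ref{prop}.
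\end{proof}

\subsection{Regularisation by one Gaussian variable}

\begin{proof}[Proof of Lemma \ref{lem:null}]
The function $g(s,t)=\frac49(st)^{-1/3}$ belongs to $L^2(D)$, and $\int_{R_z}g=h(z)$. Put
\[
Z=\frac{I_1(g)+\cdots+I_d(g)}{d\,\|g\|_{L^2}^2},\qquad W'=W-Zh\one .
\]
By \eqref{eq:wiener}, $\E[Z^2]>0$ and $\E[ZW^i_z]=h(z)\,\E[Z^2]$ for all $i$ and $z$. So $W'$ and $Z$ are uncorrelated and jointly Gaussian, hence independent. Given $W'$, at most one value of $Z$ puts $f+W=f+W'+Zh\one$ in $F$. Since $Z$ has no atoms, Fubini's theorem gives $\Pb(f+W\in F)=0$.
\end{proof}

This completes the proof of Theorem \ref{thm}.

\begin{remark}
Any $h=(st)^a$ with $\frac12<a<1$ would do, with $\eta^{1-a}$ in place of $\eta^{1/3}$. The bound $a>\frac12$ makes $\partial_s\partial_th$ square integrable. The bound $a<1$ is needed for the comparison: if $d=1$ and $b(z,y)=\operatorname{sign}(y)$, then every input $\lambda st$ with $|\lambda|<1$ has the two solutions $(\lambda\pm1)st$.
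\end{remark}

\end{document}
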